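\documentclass[superscriptaddress,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{An asymmetrical body in $n$ dimensions: all solutions for the rotation matrix in elementary functions and multi-jump Dzhanibekov effect.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all motions of a free asymmetrical body in $n$ dimensions that can be written in elementary functions, and give one formula for their rotation matrices. They are exactly the motions whose Manakov integrals take the same values as on a stationary rotation. Each of them tends exponentially to stationary rotations in the past and in the future. No genericity of the initial data is assumed. The formula contains an auxiliary matrix of size at most $\lfloor (n-1)^2/4\rfloor$. This bound is attained, for every asymmetrical body, by motions that make $\lfloor (n-1)^2/4\rfloor$ Dzhanibekov jumps at arbitrarily prescribed instants. For $n=3$ the formula reduces to the known single-jump rotation matrix.
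\end{abstract}

\maketitle

\section{Introduction.}

A free body spun about an axis close to its intermediate axis of inertia turns over abruptly after a long stretch of almost uniform rotation. This is the Dzhanibekov, or tennis racket, effect \cite{ACC}. A single turnover is described by the separatrices of Euler equations, on which the angular momentum and the energy are related by ${\bf m}^2=2EI_2$. There the elliptic functions degenerate, and the Euler angles become elementary functions of time \cite{LL}. Deriglazov \cite{Der} integrated the Poisson equations along the separatrices directly. He wrote the whole rotation matrix in trigonometric and hyperbolic functions, and showed that it describes one jump.

The equations of a free body make sense in any dimension $n$ \cite{Frahm}. Manakov found their Lax representation \cite{Man}, which leads to theta-functional solutions for generic initial data. Separatrices correspond to singular spectral curves, and less is known about them. Izosimov classified the stationary rotations \cite{Iz1}, studied their stability \cite{Iz2,Iz3}, and described the isospectral sets of matrix polynomials with nodal spectral curves \cite{Iz4}. For the related Manakov flow $\dot M=[J,M^2]$, Feh\'er and Marshall \cite{FM} constructed a heteroclinic orbit for each nonzero real eigenvalue of the linearization at a generic equilibrium. Each of these orbits moves inside an $so(3)$ or $so(4)$ subalgebra. Particular solutions to the Hermitian version of that flow were obtained by a Darboux transformation in \cite{LC}.

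These works suggest three questions. Which motions of an $n$-dimensional body are elementary? What are their rotation matrices? Can an elementary motion contain many jumps? We answer them for every $n$ and every asymmetrical body. The elementary motions turn out to be precisely the stationary rotations and the separatrices, and all their rotation matrices are given by Eq. (\ref{R}) below. This includes the degenerate cases, in which frequencies coincide or the spectral curve has singularities worse than nodes. The single jump of \cite{Der} is replaced by as many as $\lfloor (n-1)^2/4\rfloor$ jumps.

To construct solutions we use a known tool, the dressing method \cite{ZS} with the Darboux matrix in the transfer-matrix form of Sakhnovich \cite{Sakh}. Our contribution is the proof that the dressing of stationary rotations gives all separatrices and all elementary motions, together with their asymptotics, the sharp bound on the size of the formula, and the motions that attain it.

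Sect. \ref{S2} fixes the notation and states the two theorems. The rotation matrix and its limits at $t\to\pm\infty$ are derived in Sect. \ref{S3}. Sect. \ref{S4} shows that no separatrix is missed, and bounds the size of the formula. The motions with many jumps are discussed in the concluding Sect. \ref{S5}. The Appendix contains the proof that the remaining motions are not elementary.

\section{Notation, equations of motion and statement of the results.}\label{S2}

An $n$-dimensional body, $n\ge3$, is characterized by its mass matrix $J=\mbox{diag}(J_1,\ldots,J_n)$. Throughout the paper the body is asymmetrical: $J_1>J_2>\ldots>J_n>0$. The angular velocity $\Omega$ and the angular momentum $M$ in the body-fixed frame are real antisymmetric matrices. Together with the rotation matrix $R$, they obey the Euler-Poisson equations
\begin{eqnarray}
&&\dot M=[M,\Omega], \qquad M=J\Omega+\Omega J, \label{E} \\
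&&\dot R=R\,\Omega, \qquad R(0)={\bf 1}. \label{P}
\end{eqnarray}
For $n=3$ these are the usual equations, with $I_1=J_2+J_3$, $I_2=J_1+J_3$, $I_3=J_1+J_2$. Since $\mbox{tr}\,M^TM$ is conserved, every solution is bounded and analytic on the whole time axis. We denote the coordinate vectors by $e_j$.

{\bf Integrals of motion.} The Manakov matrices $L=M+\lambda J^2$ and $A=\Omega+\lambda J$ satisfy
\begin{eqnarray}\label{Lax}
\dot L=[L,A], \qquad A^2=\lambda L+\Omega^2 .
\end{eqnarray}
So the coefficients of the polynomial
\begin{eqnarray}\label{p}
p(\lambda,\mu)=\det(\mu-M-\lambda J^2)
\end{eqnarray}
are integrals of motion. The curve $p=0$ is called the spectral curve. For large $|\lambda|$ the matrix $L/\lambda$ is a small perturbation of $J^2$. Hence $L$ has $n$ distinct eigenvalues $\mu_j$, with eigenvectors $w_j$, which are Laurent series of the form
\begin{eqnarray}\label{inf}
\mu_j(\lambda)=J_j^2\lambda+O(1/\lambda), \qquad w_j(\lambda)=e_j+O(1/\lambda).
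\end{eqnarray}
In particular, $p$ has no repeated factors.

For a matrix function $G(\lambda)$ we put $G^\sharp(\lambda)=G(-\lambda)^T$, and we call $G$ real if $\overline{G(\bar\lambda)}=G(\lambda)$. The matrices $L$ and $A$ are real, $L^\sharp=-L$ and $A^\sharp=-A$. Therefore $p(-\lambda,-\mu)=(-1)^np(\lambda,\mu)$.

{\bf Stationary rotations.} We have $[M,\Omega]=[J,\Omega^2]$. So a constant matrix $\Omega_0$ solves (\ref{E}) if and only if $\Omega_0^2$ is diagonal \cite{Iz1}. Grouping the coordinate axes according to the diagonal entries, we get
\begin{eqnarray}\label{blocks}
{\mathbb R}^n=\Pi_1\oplus\ldots\oplus\Pi_r, \qquad \Omega_0^2|_{\Pi_a}=-\omega_a^2, \qquad n_a\equiv\dim\Pi_a ,
\end{eqnarray}
with distinct frequencies $\omega_a\ge0$. The blocks $\Pi_a$ are invariant under $J$ and $\Omega_0$, and $n_a$ is even when $\omega_a\ne0$. The matrices built from $\Omega_0$ will be denoted by $M_0$, $L_0$ and $A_0$. Note that $[L_0,A_0]=0$.

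{\bf The formula.} By {\it data of size} $N\ge 0$ we mean a stationary rotation $\Omega_0$, a real $N\times N$ matrix $\Lambda$ and a real $n\times N$ matrix $Y$, such that

(C1) all eigenvalues of $\Lambda$ have positive real parts;

(C2) if $Y\Lambda^j\xi=0$ for all $j\ge0$, then $\xi=0$;

(C3) $M_0Y+J^2Y\Lambda=YB$ for some matrix $B$ that commutes with $\Lambda$.

\noindent Given such data, define $Y(t)$ and $S(t)$ by the linear equations with constant coefficients
\begin{eqnarray}\label{YS}
\dot Y=-\Omega_0Y-JY\Lambda, \quad Y(0)=Y; \qquad\qquad \Lambda^TS+S\Lambda=Y^TY .
\end{eqnarray}
We will see that $S(t)$ is positive definite. Put
\begin{eqnarray}
&&R(t)=Q(0)^T\,e^{t\Omega_0}\,Q(t), \qquad Q(t)\equiv{\bf 1}-Y(t)\Lambda^{-1}S(t)^{-1}Y(t)^T, \label{R} \\
&&\Omega(t)=\Omega_0+[J,\,Y(t)S(t)^{-1}Y(t)^T]. \label{Om}
\end{eqnarray}
The entries of these matrices are ratios of finite sums of terms $c\,t^je^{\nu t}$ with $c,\nu\in{\mathbb C}$. For $N=0$ we have the stationary rotation itself.

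To state the converse we use a class wider than the elementary functions. A function of $t$ is {\it Liouvillian} if it belongs to the last field of a tower ${\mathbb C}=K_0\subset K_1\subset\ldots\subset K_s$ of fields of functions meromorphic near some instant of time. Here $K_{i+1}=K_i(\theta)$, where either $\theta$ is algebraic over $K_i$, or $\dot\theta\in K_i$, or $\dot\theta/\theta\in K_i$. So algebraic operations, exponentials and integrals are allowed, while the inversion of an integral is not. If $R(t)$ is Liouvillian, then so is $\Omega=R^T\dot R$.

\medskip
{\bf Theorem 1.} {\it For any data, Eqs. (\ref{R}) and (\ref{Om}) solve the Euler-Poisson equations. Moreover, the following properties of a solution to (\ref{E}), (\ref{P}) are equivalent.

(a) The entries of $\Omega(t)$ are Liouvillian functions.

(b) The polynomial (\ref{p}) coincides with that of some stationary rotation.

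(c) $\inf_t|\dot\Omega(t)|=0$.

(d) There are stationary rotations $\Omega_\pm$ with $\Omega_+^2=\Omega_-^2$, orthogonal matrices $R_\pm$ and $\kappa>0$, such that
\begin{eqnarray}\label{asym}
\Omega(t)=\Omega_\pm+O(e^{-\kappa|t|}), \qquad R(t)=R_\pm e^{t\Omega_\pm}+O(e^{-\kappa|t|}), \qquad t\to\pm\infty .
\end{eqnarray}

(e) The solution is given by (\ref{R}), (\ref{Om}) with data of size $N\le\lfloor (n-1)^2/4\rfloor$.}

\medskip
Condition (b) is the $n$-dimensional version of the relation ${\bf m}^2=2EI_j$.

\medskip
{\bf Theorem 2.} {\it Let $N=\lfloor (n-1)^2/4\rfloor$. For every asymmetrical body there are constants $C,\kappa>0$ and stationary rotations $\Omega^{(0)},\ldots,\Omega^{(N)}$, each obtained from the preceding one by reversing the rotation in one or two planes, with the following property. For any instants $t_1<\ldots<t_N$ there is a solution (\ref{R}), (\ref{Om}) with data of size $N$, such that
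\begin{eqnarray}\label{jumps}
|\Omega(t)-\Omega^{(j)}|\le C\sum_{\alpha=1}^Ne^{-\kappa|t-t_\alpha|} \qquad \mbox{for} \quad t_j<t<t_{j+1}, \quad j=0,\ldots,N,
\end{eqnarray}
where $t_0=-\infty$ and $t_{N+1}=+\infty$. This solution cannot be obtained from data of a smaller size.}

\section{Solution to Euler-Poisson equations by dressing a stationary rotation.}\label{S3}

It is convenient to replace the pair $(Y,\Lambda)$ by a space of rational functions, on which the time evolution is linear.

{\bf Principal parts.} Let ${\cal O}$ be the space of ${\mathbb C}^n$-valued meromorphic functions of $\lambda\in{\mathbb C}$ that have no poles in the half-plane $\mbox{Re}\,\lambda\ge0$. Let ${\cal P}$ be the space of rational ${\mathbb C}^n$-valued functions that vanish at infinity and have all their poles in $\mbox{Re}\,\lambda>0$. An entire matrix function $G$ preserves both ${\cal O}$ and ${\cal O}\oplus{\cal P}$. So it acts on ${\cal P}$: we denote by $G\cdot v$ the ${\cal P}$-component of $Gv$. This action respects products. The functions in ${\cal P}$ with a given common denominator form a finite-dimensional space $W$, invariant under all such $G$.

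We call a finite-dimensional subspace $V\subset{\cal P}$ {\it admissible} if it has a basis of real functions and $\lambda\cdot V\subset V$. Let $\Phi(\lambda)$ be the matrix whose columns form such a basis. Then $\lambda\Phi=\Phi\Lambda+Y$ with constant real matrices $\Lambda$ and $Y$, that is
\begin{eqnarray}\label{Phi}
\Phi=Y(\lambda-\Lambda)^{-1}.
\end{eqnarray}
The common denominator of $V$ annihilates $\Lambda$, which gives (C1). Expansion at infinity shows that (C2) expresses the independence of the columns. Conversely, any pair obeying (C1) and (C2) defines an admissible subspace by (\ref{Phi}). Since $\lambda\cdot\Phi=\Phi\Lambda$, we have
\begin{eqnarray}\label{act}
L_0\cdot\Phi=(M_0Y+J^2Y\Lambda)(\lambda-\Lambda)^{-1}, \qquad A_0\cdot\Phi=(\Omega_0Y+JY\Lambda)(\lambda-\Lambda)^{-1}.
\end{eqnarray}
Thus (C3) means that $L_0\cdot V\subset V$, and $B$ is the matrix of $L_0$ on $V$.

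By (C1), the last equation in (\ref{YS}) has the unique solution $S=\int_0^\infty e^{-s\Lambda^T}Y^TYe^{-s\Lambda}ds$. By (C2), it is positive definite. Define
\begin{eqnarray}\label{D}
D_V(\lambda)={\bf 1}+Y(\lambda-\Lambda)^{-1}S^{-1}Y^T .
\end{eqnarray}
This matrix does not depend on the basis chosen in $V$. Its properties are standard in the theory of rational matrix functions \cite{BGR}, and we include their short proof.

\medskip
{\bf Lemma 1.} {\it For an admissible $V$, the matrix $D=D_V$ satisfies}
\begin{eqnarray}\label{L1}
D^\sharp D={\bf 1}, \qquad D\,{\cal O}={\cal O}\oplus V, \qquad \det D=\frac{\det(\lambda+\Lambda)}{\det(\lambda-\Lambda)} .
\end{eqnarray}

{\it Proof.} We have $D^\sharp={\bf 1}-YS^{-1}(\lambda+\Lambda^T)^{-1}Y^T$ and $Y^TY=(\lambda+\Lambda^T)S-S(\lambda-\Lambda)$. These give
\begin{eqnarray}\label{key}
D^\sharp\Phi=YS^{-1}(\lambda+\Lambda^T)^{-1}S ,
\end{eqnarray}
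and then $D^\sharp D=D^\sharp+D^\sharp\Phi S^{-1}Y^T={\bf 1}$. Neither $D^\sharp$ nor (\ref{key}) has poles in $\mbox{Re}\,\lambda\ge0$, so $D^{-1}({\cal O}\oplus V)\subset{\cal O}$. In the other direction, for $u\in{\cal O}$ we have $Du=u+\Phi h$, where $h=S^{-1}Y^Tu$. The principal parts of $\Phi h$ in the right half-plane do not change if $h$ is replaced by a suitable interpolating polynomial. Since $\lambda\cdot V\subset V$, it follows that $Du\in{\cal O}\oplus V$. Finally, $\det D=\det({\bf 1}+(\lambda-\Lambda)^{-1}S^{-1}Y^TY)$, and the above expression for $Y^TY$ gives the last equality in (\ref{L1}). $\square$

\medskip
{\bf Time evolution.} Let $V$ be the subspace defined by some data, and put $V(t)=e^{-tA_0}\cdot V$. It is admissible and $L_0$-invariant. By (\ref{act}), its basis $e^{-tA_0}\cdot\Phi$ equals $Y(t)(\lambda-\Lambda)^{-1}$, with $Y(t)$ from (\ref{YS}). In particular, $S(t)$ is positive definite at all $t$. Write $D(t)=D_{V(t)}$ and consider
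\begin{eqnarray}\label{Psi}
\Psi(t,\lambda)=D(0)^{-1}e^{tA_0}D(t).
\end{eqnarray}
By Lemma 1, $D(t){\cal O}=e^{-tA_0}D(0){\cal O}$, that is $\Psi{\cal O}={\cal O}$. So $\Psi$ and $\Psi^{-1}$ have no poles in $\mbox{Re}\,\lambda\ge0$. As $\Psi^\sharp=\Psi^{-1}$, they have no poles at all. Now define the rational matrices
\begin{eqnarray}\label{LA}
A=\Psi^{-1}\dot\Psi=D^{-1}A_0D+D^{-1}\dot D, \qquad L=D^{-1}L_0D .
\end{eqnarray}
The first has no finite poles. The second preserves ${\cal O}$ and obeys $L^\sharp=-L$, so it has no finite poles either. Hence both are polynomials, and can be read off from the expansion $D={\bf 1}+X/\lambda+\ldots$, where $X=YS^{-1}Y^T$ is symmetric. We get
\begin{eqnarray}\label{LA2}
A=\lambda J+\Omega, \quad \Omega=\Omega_0+[J,X]; \qquad\qquad L=\lambda J^2+M, \quad M=M_0+[J^2,X].
\end{eqnarray}
These $\Omega$ and $M$ are antisymmetric, and $M=J\Omega+\Omega J$. From $[L_0,A_0]=0$ it follows that $L(t)=\Psi^{-1}L(0)\Psi$, so $\dot L=[L,A]$. Besides, $\dot\Psi=\Psi A$. At $\lambda=0$ these are the equations (\ref{E}) and (\ref{P}). The value of $D(t)$ at $\lambda=0$ is the orthogonal matrix $Q(t)$, so $\Psi(t,0)$ is the matrix (\ref{R}). This proves the first assertion of Theorem 1. We also record that
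\begin{eqnarray}\label{MQ}
M(t)=Q(t)^TM_0\,Q(t).
\end{eqnarray}

{\bf The limits $t\to\pm\infty$.} Here we use two features of the rigid body: the positivity of $J$ and the second identity in (\ref{Lax}). Let ${\cal P}_a\subset{\cal P}$ consist of the functions with values in the complexified block $\Pi_a$, and let $\pi_a$ be the projection on it.

\medskip
{\bf Lemma 2.} {\it All eigenvalues of $A_0$ on ${\cal P}$ have positive real parts. A finite-dimensional subspace of ${\cal P}_a$ that is invariant under $\lambda$ and $L_0$ is also invariant under $A_0$.}

{\it Proof.} We work in one of the finite-dimensional spaces $W$. The operators $\lambda$ and $A_0$ commute, so each eigenvalue $\nu$ of $A_0$ occurs on a common eigenvector. It has the form $u/(\lambda-\lambda_1)$, where $\mbox{Re}\,\lambda_1>0$ and $(\Omega_0+\lambda_1J)u=\nu u$. Then $\mbox{Re}\,\nu=\mbox{Re}\,\lambda_1\,(u^\dagger Ju)/(u^\dagger u)>0$. An operator with such a spectrum is the principal square root of its square, and hence a polynomial in its square. On $W\cap{\cal P}_a$ this square is $\lambda L_0-\omega_a^2$, by (\ref{Lax}). $\square$

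\medskip
Take a space $W\supset V$ with a real denominator. Let $W_{z,a}$ be the generalized eigenspace of the operator $\lambda L_0$ in $W\cap{\cal P}_a$ with the eigenvalue $z$. By Lemma 2, on a nonzero $W_{z,a}$ the operator $A_0$ has only one eigenvalue,
\begin{eqnarray}\label{nu}
\nu_{z,a}=\sqrt{z-\omega_a^2}, \qquad \mbox{Re}\,\nu_{z,a}>0 .
\end{eqnarray}
For a fixed $z$, these numbers have distinct real parts. Indeed, $2\,\mbox{Re}\,\nu_{z,a}\,\mbox{Im}\,\nu_{z,a}=\mbox{Im}\,z$. So equal real parts would imply $\nu_{z,a}=\nu_{z,b}$, and then $\omega_a=\omega_b$.

For each $z$, order the blocks by increasing $\mbox{Re}\,\nu_{z,a}$, and put
\begin{eqnarray}\label{Vplus}
V_{z,a}=\pi_a\Big(V\cap\bigoplus_{b\ge a}W_{z,b}\Big), \qquad V_+=\bigoplus_{z,a}V_{z,a}.
\end{eqnarray}
Each $V_{z,a}$ is invariant under $\lambda$ and $L_0$, and so under $A_0$. Choose linear maps $\rho:V_{z,a}\to\bigoplus_{b>a}W_{z,b}$ such that $v+\rho v\in V$. The space $V$ is the sum of its intersections with the generalized eigenspaces of $\lambda L_0$, therefore $V=(1+\rho)V_+$. Since $V_+$ is $A_0$-invariant, we obtain
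\begin{eqnarray}\label{conv}
V(t)=\left(1+e^{-tA_0}\rho\,e^{tA_0}\right)V_+ .
\end{eqnarray}
By the choice of the order, the second term decays exponentially as $t\to+\infty$. Thus $V(t)\to V_+$ exponentially, and $V_+$ is admissible as a limit of admissible subspaces. Project a real basis of $V_+$ on $V(t)$, orthogonally with respect to any scalar product on the real functions in $W$. The resulting bases converge exponentially. So do the corresponding matrices $Y$, $\Lambda$ and $S^{-1}$, and hence $Q(t)$ and $\Omega(t)$. Denote the last two limits by $Q_+$ and $\Omega_+$.

The subspace $V_+$ does not move under $e^{-tA_0}$. The solution it generates has the constant angular velocity $\Omega_+$ and the rotation matrix $Q_+^Te^{t\Omega_0}Q_+$. Therefore $\Omega_+=Q_+^T\Omega_0Q_+$ is stationary, and (\ref{asym}) holds with $R_+=Q(0)^TQ_+$. The space $V_+$ is a sum of subspaces of the ${\cal P}_a$, so $Q_+$ preserves each block $\Pi_a$, and $\Omega_+^2=\Omega_0^2$. For $t\to-\infty$ we reverse the order of the blocks. This proves (e)$\Rightarrow$(d).

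{\bf Explicit form for a diagonal $\Lambda$.} Take points $(\lambda_\alpha,\mu_\alpha)$ of the spectral curve with $\mbox{Re}\,\lambda_\alpha>0$, and vectors $y_\alpha$ with $L_0(\lambda_\alpha)y_\alpha=\mu_\alpha y_\alpha$. Suppose that the functions $y_\alpha/(\lambda-\lambda_\alpha)$ are independent, and that the non-real ones come in conjugate pairs. They span an admissible $L_0$-invariant subspace. The expression (\ref{D}) is unchanged even by a complex change of basis, so
\begin{eqnarray}\label{diag}
Q={\bf 1}-\sum_{\alpha,\beta}\frac{(S^{-1})_{\alpha\beta}}{\lambda_\alpha}\,y_\alpha y_\beta^T, \qquad
S_{\alpha\beta}=\frac{y_\alpha^Ty_\beta}{\lambda_\alpha+\lambda_\beta}, \qquad
y_\alpha(t)=e^{-tA_0(\lambda_\alpha)}y_\alpha .
\end{eqnarray}
Each $y_\alpha(t)$ may be multiplied by any nonvanishing function of time without changing $Q$.

As an example, consider the rotation in one plane, $\Omega_0=k(e_ne_1^T-e_1e_n^T)$ with $k>0$. For $j=2,\ldots,n-1$ put
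\begin{eqnarray}\label{one}
\lambda_j=\frac{k(J_1+J_n)}{\sqrt{(J_1^2-J_j^2)(J_j^2-J_n^2)}}, \qquad
u_j=\frac{\sqrt{J_j^2-J_n^2}\;e_1+\sqrt{J_1^2-J_j^2}\;e_n}{\sqrt{J_1^2-J_n^2}} .
\end{eqnarray}
Both $u_j$ and $e_j$ are eigenvectors of $L_0(\lambda_j)$ with the eigenvalue $\lambda_jJ_j^2$. They are also eigenvectors of $A_0(\lambda_j)$, with the eigenvalues $\lambda_j(J_j^2+J_1J_n)/(J_1+J_n)$ and $\lambda_jJ_j$. So in (\ref{diag}) we can take
\begin{eqnarray}\label{oney}
y_j(t)=\frac{e^{\kappa_j(t-t_j)/2}\,u_j-e^{-\kappa_j(t-t_j)/2}\,e_j}{\sqrt{2\cosh\kappa_j(t-t_j)}}, \qquad
\kappa_j=k\sqrt{\frac{(J_1-J_j)(J_j-J_n)}{(J_1+J_j)(J_j+J_n)}},
\end{eqnarray}
with arbitrary real $t_j$.

For $n=3$ there is one vector, and $Q={\bf 1}-2y_2y_2^T$ is a reflection. Put $t_2=0$, $u=u_2$, $\kappa=\kappa_2$ and $w=\Omega_0u/k$. Then (\ref{R}) acts on the orthonormal basis $u$, $e_2$, $w$ as follows:
\begin{eqnarray}\label{n3}
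&&Ru=\frac{u}{\cosh\kappa t}-\tanh\kappa t\,(e_2\cos kt+w\sin kt), \qquad
Re_2=u\tanh\kappa t+\frac{e_2\cos kt+w\sin kt}{\cosh\kappa t}, \nonumber \\
&&Rw=w\cos kt-e_2\sin kt .
\end{eqnarray}
This is the rotation matrix of \cite{Der}, in which $u$ is the direction of the conserved angular momentum and $\kappa$ is the damping factor. For $n=4$ there are two vectors, and with $c(t)=y_2^Ty_3/(\lambda_2+\lambda_3)$ we get
\begin{eqnarray}\label{n4}
Q={\bf 1}-2\,\frac{y_2y_2^T+y_3y_3^T-2c\,(\lambda_3\,y_2y_3^T+\lambda_2\,y_3y_2^T)}{1-4\lambda_2\lambda_3c^2}.
\end{eqnarray}

\section{Completeness of the solution.}\label{S4}

We have proved (e)$\Rightarrow$(d). The implications (e)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are immediate. If (c) holds, then by boundedness the closure of the trajectory contains a stationary rotation. The polynomial (\ref{p}) is constant on this closure, so (c)$\Rightarrow$(b). It remains to deduce (e) from (b) and from (a). Both deductions pass through the following property of the spectral curve.

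\medskip
(F) {\it There is a polynomial $f(\lambda,\mu)$ in $\mu$, with coefficients rational in $\lambda$, whose values on the spectral curve are bounded when $\lambda$ is bounded, and such that $f(\lambda,\mu_j(\lambda))=J_j\lambda+O(1)$ at infinity for all $j$.}

\medskip
Suppose that (b) holds, with a stationary rotation $\Omega_0$. The matrix $A_0$ commutes with $L_0$, whose characteristic polynomial has no repeated factors. Hence $A_0=f(\lambda,L_0)$ for some $f\in{\mathbb C}(\lambda)[\mu]$. The values of $f$ on the curve are the eigenvalues of $A_0(\lambda)$, so they are bounded for bounded $\lambda$. Taking the $j$-th component of $A_0w_j=fw_j$ and using (\ref{inf}), we get
\begin{eqnarray}\label{finf}
f(\lambda,\mu_j(\lambda))=J_j\lambda+O(1/\lambda).
\end{eqnarray}
Thus (b)$\Rightarrow$(F). The implication (a)$\Rightarrow$(F) is proved in the Appendix. In the rest of this section we prove (F)$\Rightarrow$(e).

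{\bf Construction of the data from the initial condition.} Let $L=M(0)+\lambda J^2$. The branches $\mu_j(\lambda)$ are real and odd. So (F) is preserved if we average $f$ with its conjugate, and then with $-f(-\lambda,-\mu)$. After this, the rational matrix $F=f(\lambda,L)$ is real and satisfies
\begin{eqnarray}\label{F}
[F,L]=0, \qquad F^\sharp=-F, \qquad F=\lambda J+O(1) \quad \mbox{as} \quad \lambda\to\infty ,
\end{eqnarray}
where the last equality follows from (\ref{inf}). The coefficients of the characteristic polynomial of $F$ are rational and locally bounded, so they are polynomials in $\lambda$. For imaginary $\lambda$ the matrix $F$ is anti-Hermitian, and its norm equals the largest modulus of its eigenvalues. Hence $F$ has no poles on the imaginary axis\footnote{The anti-Hermitian property of $L$ on this axis also underlies the stability results of \cite{Iz3}.}.

We now remove the other poles of $F$ by a conjugation. Write
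\begin{eqnarray}\label{U}
{\cal O}+F^T{\cal O}+\ldots+(F^T)^{n-1}{\cal O}={\cal O}\oplus U .
\end{eqnarray}
This defines an admissible subspace $U\subset{\cal P}$. The space (\ref{U}) is invariant under $L^T$, and also under $F^T$ by the Cayley-Hamilton theorem. By Lemma 1 it equals $D_U{\cal O}$. So the matrices $D_U^{-1}L^TD_U$ and $D_U^{-1}F^TD_U$ have no poles in $\mbox{Re}\,\lambda\ge0$. They change sign under $\sharp$, and therefore are polynomials. Transposing them and putting $D=D_U^T$, we obtain
\begin{eqnarray}\label{undress}
L_0\equiv DLD^{-1}=\lambda J^2+M_0, \qquad A_0\equiv DFD^{-1}=\lambda J+\Omega_0 ,
\end{eqnarray}
which define real antisymmetric matrices $M_0$ and $\Omega_0$. By (\ref{F}), $[L_0,A_0]=0$. The term linear in $\lambda$ reads $[J,M_0]=[J^2,\Omega_0]$. Since the $J_j$ are distinct, this means that $M_0=J\Omega_0+\Omega_0J$. The constant term gives $[M_0,\Omega_0]=0$. So $\Omega_0$ is a stationary rotation.

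The matrix $D$ again has the form (\ref{D}). Indeed, if $U$ is described by $Y_U$, $\Lambda_U$ and $S_U$, put $Y=Y_US_U^{-1}$, $\Lambda=\Lambda_U^T$ and $S=S_U^{-1}$. Then $\Lambda^TS+S\Lambda=Y^TY$, the condition (C1) holds, and (C2) follows from the positivity of $S$. For the corresponding admissible subspace $V$ we have $D_V=D_U^T=D$. This subspace is $L_0$-invariant, because $L_0D{\cal O}=DL{\cal O}\subset D{\cal O}$.

So $(\Omega_0,\Lambda,Y)$ are data. By (\ref{LA}) and (\ref{undress}), the solution they generate has the given initial value $M(0)$. By uniqueness for (\ref{E}), (\ref{P}), it is the given solution.

{\bf The size of the data.} First we show that the subspace just constructed satisfies
\begin{eqnarray}\label{min}
V\cap{\cal P}_a=0 \qquad \mbox{for every block } \Pi_a \mbox{ of } \Omega_0 .
\end{eqnarray}
Let $v\in V\cap{\cal P}_a$. By Lemma 2, $A_0^jv\in{\cal O}\oplus V=D{\cal O}$ for all $j\ge0$. Then $u=D^{-1}v$ obeys $F^ju\in{\cal O}$ for all $j\ge0$. So $w^Tu$ has no poles in $\mbox{Re}\,\lambda\ge0$ for any $w$ in the space (\ref{U}), which is $D^T{\cal O}$. Taking $w=D^Te_i$, we conclude that $v=Du\in{\cal O}$. Hence $v=0$.

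Let $q_a(\lambda,\mu)$ be the characteristic polynomial of $L_0$ on $\Pi_1\oplus\ldots\oplus\Pi_{a-1}$, with $q_1=1$. Put
\begin{eqnarray}\label{T}
T_a(\lambda)=q_a(\lambda,L_0), \qquad \Delta_a(\lambda)=\det\left(T_a|_{\Pi_a}\right), \qquad V_a=V\cap({\cal P}_1\oplus\ldots\oplus{\cal P}_a), \qquad V_0=0.
\end{eqnarray}
The matrix $T_a$ preserves $V$ and vanishes on the first $a-1$ blocks. So for $v\in V_a$ we have $T_a\cdot\pi_av=T_a\cdot v\in V\cap{\cal P}_a=0$. Thus $\pi_a$ embeds $V_a/V_{a-1}$ in the kernel of $T_a$ on ${\cal P}_a$.

The matrix polynomial $T_a|_{\Pi_a}$ has degree $n_1+\ldots+n_{a-1}$. Its leading coefficient is diagonal, with the entries $\prod_j(J_i^2-J_j^2)\ne0$, where $e_i\in\Pi_a$ and $e_j$ runs over the axes of the preceding blocks. So $\deg\Delta_a=n_a(n_1+\ldots+n_{a-1})$. Bringing $T_a|_{\Pi_a}$ to the Smith diagonal form, we see that the dimension of its kernel on ${\cal P}_a$ is the number of zeros of $\Delta_a$ in $\mbox{Re}\,\lambda>0$, counted with multiplicity. From $T_a^\sharp=\pm T_a$ we get $\Delta_a(-\lambda)=\pm\Delta_a(\lambda)$, so at most half of the zeros lie there. Summing over $a$, we obtain
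\begin{eqnarray}\label{bound}
N=\dim V\le\frac12\sum_{b<a}n_an_b=\frac14\Big(n^2-\sum_an_a^2\Big)\le\frac{(n-1)^2}{4}.
\end{eqnarray}
In the last step we used that at most one block is one-dimensional, while $n_a^2\ge2n_a$ for the others. This proves (F)$\Rightarrow$(e). Together with the Appendix, it completes the proof of Theorem 1.

\section{Conclusion. Discussion of the motion and multi-jump Dzhanibekov effect.}\label{S5}

According to Theorem 1, an elementary motion begins and ends as a stationary rotation, and $\Omega_+^2=\Omega_-^2$. So if the blocks with nonzero frequency are planes, the body ends up rotating in the same body-fixed planes and with the same speeds. Only the senses of rotation can change. We now look at how they change, and prove Theorem 2.

{\bf Choice of the stationary rotation.} Let $l=\lfloor n/2\rfloor$ and $a'=n+1-a$. Take
\begin{eqnarray}\label{nest}
\Omega_0=\sum_{a=1}^l\omega_a\,(e_{a'}e_a^T-e_ae_{a'}^T), \qquad \omega_1>\ldots>\omega_l>0 .
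\end{eqnarray}
Its blocks are the planes $\Pi_a$ spanned by $e_a$ and $e_{a'}$. For odd $n$ there is also the axis $\Pi_{l+1}$ spanned by $e_{l+1}$, with $\omega_{l+1}=0$. In terms of $x=\mu/\lambda$, the plane $\Pi_a$ contributes the following component to the spectral curve:
\begin{eqnarray}\label{par}
\frac{1}{\lambda^2}=\chi_a(x)\equiv\frac{(J_a^2-x)(x-J_{a'}^2)}{\omega_a^2(J_a+J_{a'})^2} .
\end{eqnarray}
The axis contributes the line $x=J_{l+1}^2$. Up to a sign, this is the parabolic diagram of \cite{Iz2}.

We choose the frequencies one after another. For $a<b\le l$, at the ends of the interval $[J_{b'}^2,J_b^2]$ we have $\chi_a>0=\chi_b$. When $\omega_b$ is small, $\chi_b>\chi_a$ at its midpoint. Then the two parabolas cross twice inside the interval, at a positive height. As $\omega_b\to0$, the crossings tend to the ends. So for small $\omega_b$ they avoid the crossings of the earlier parabolas, and also the line if it is present. The line crosses every parabola at a positive height.

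In this way we obtain $l(l-1)$ distinct crossings for $n=2l$, and $l^2$ for $n=2l+1$. In both cases their number is $N=\lfloor (n-1)^2/4\rfloor$. They give distinct real points $(\lambda_\alpha,\mu_\alpha)$ with $\lambda_\alpha>0$, which we number in any fixed order.

{\bf The jumps.} Let the point $\alpha$ lie on the components $a<b$. Then $L_0(\lambda_\alpha)$ has real unit eigenvectors $u_\alpha\in\Pi_a$ and $v_\alpha\in\Pi_b$ with the eigenvalue $\mu_\alpha$. In each block the eigenspace is one-dimensional, because $L_0$ is not a scalar on a plane $\Pi_a$. So $u_\alpha$ and $v_\alpha$ are also eigenvectors of $A_0(\lambda_\alpha)$. The eigenvalues are real, and are given by (\ref{nu}) with $z=\lambda_\alpha\mu_\alpha$. Therefore in (\ref{diag}) we can take
\begin{eqnarray}\label{theta}
y_\alpha=v_\alpha\cos\theta_\alpha+u_\alpha\sin\theta_\alpha, \qquad \tan\theta_\alpha=e^{\kappa_\alpha(t-t_\alpha)}, \qquad
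\kappa_\alpha=\sqrt{\lambda_\alpha\mu_\alpha-\omega_b^2}-\sqrt{\lambda_\alpha\mu_\alpha-\omega_a^2}>0 .
\end{eqnarray}

For the moment, regard the $\theta_\alpha$ as independent coordinates on the closed cube $[0,\pi/2]^N$. The functions $y_\alpha/(\lambda-\lambda_\alpha)$ are common eigenvectors of $\lambda$ and $L_0$ with distinct pairs of eigenvalues. So they are independent at every point of the cube, and $S$ is positive definite there. Hence (\ref{Om}) is a smooth function on the cube, and has a finite Lipschitz constant $C$.

At a vertex of the cube, each $y_\alpha$ lies in a single block. Let $d_a$ of them lie in $\Pi_a$. By (\ref{diag}), $Q$ is then block-diagonal. By (\ref{L1}) at $\lambda=0$, its determinant on $\Pi_a$ is $(-1)^{d_a}$. An orthogonal transformation of a plane multiplies an antisymmetric $2\times2$ matrix by its determinant. So, according to (\ref{MQ}), the vertex corresponds to the stationary rotation (\ref{nest}) with $\omega_a$ replaced by $(-1)^{d_a}\omega_a$.

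Let $\Omega^{(j)}$ correspond to the vertex with $\theta_\alpha=\pi/2$ for $\alpha\le j$, and $\theta_\alpha=0$ for $\alpha>j$. In passing from $\Omega^{(\alpha-1)}$ to $\Omega^{(\alpha)}$, one vector moves from $\Pi_b$ to $\Pi_a$. This reverses the rotation in both planes, or only in $\Pi_a$ if $\Pi_b$ is the axis. By (\ref{theta}), the angle $\theta_\alpha$ is within $e^{-\kappa_\alpha|t-t_\alpha|}$ of $0$ for $t<t_\alpha$, and of $\pi/2$ for $t>t_\alpha$. This gives (\ref{jumps}) with $\kappa=\min\kappa_\alpha$.

{\bf The size cannot be reduced.} Suppose that other data, of size $N'$, give the same solution. We mark their matrices with a prime, and take everything at $t=0$. As at the beginning of Sect. \ref{S4}, $D^{-1}A_0D=f(\lambda,L)$ and $D'^{-1}A'_0D'=f'(\lambda,L)$, where both $f$ and $f'$ obey (F) and (\ref{finf}). On each component of the spectral curve, the difference $f-f'$ is bounded and vanishes at infinity. So it is zero, and the two matrices coincide.

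It follows that the subspace $DD'^{-1}{\cal O}$ of $D{\cal O}={\cal O}\oplus V$ is invariant under $\lambda$, $L_0$ and $A_0$. If its image in $V$ were nonzero, it would contain a common eigenvector of these three operators. The only common eigenvectors of $\lambda$ and $L_0$ in $V$ are the multiples of $y_\alpha/(\lambda-\lambda_\alpha)$. None of them is an eigenvector of $A_0$, since $\kappa_\alpha\ne0$ and $0<\theta_\alpha<\pi/2$. Hence $D'^{-1}{\cal O}\subset D^{-1}{\cal O}$. By Lemma 1, these spaces have codimensions $N'$ and $N$ in ${\cal O}$. So $N'\ge N$, and Theorem 2 is proved.

\medskip
In this motion each plane is reversed $n-2$ times. So for even $n$ the body returns to its initial angular velocity, while for odd $n$ it ends with the opposite one. The argument with the cube applies equally to the example (\ref{oney}), where the only plane of rotation is reversed at each of the instants $t_2,\ldots,t_{n-1}$. In particular, (\ref{n4}) describes a four-dimensional body that turns over and, after any prescribed delay, turns back.

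To summarize, the rotation matrix (\ref{R}) exhausts the elementary motions of an asymmetrical body. In dimensions $n=3,4,5,6,7,\ldots$ it contains motions with $1,2,4,6,9,\ldots$ jumps. No motion approaches a stationary rotation at a rate slower than exponential. On every motion not covered by (\ref{R}), the angular acceleration stays bounded away from zero and the rotation matrix is not Liouvillian. In particular, an endless periodic sequence of jumps cannot be written in elementary functions in any dimension.

\section{Appendix}\label{S6}

Here we prove that (a) implies (F). We use the residue theorem on a smooth projective curve over an algebraically closed field, and two other classical facts.

(A1) Prescribed principal parts $h_j$ at finitely many points of a compact Riemann surface belong to a meromorphic function with no other poles if and only if $\sum_j\mbox{res}\,(h_j\eta)=0$ for every holomorphic differential $\eta$ (\cite{For}, \S 18).

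(A2) Over any field, a rational map from the projective line to an abelian variety is constant (\cite{Mil}, \S 3).

Let ${\cal A}$ be a complex abelian variety, $\eta$ an invariant $1$-form on it, and $K\supset{\mathbb C}$ a differential field whose derivation vanishes on ${\mathbb C}$. Differentiating the coordinates of a point $u\in{\cal A}(K)$ gives a tangent vector $\dot u$. Put $\ell(u)=\eta(\dot u)\in K$. This is a component of Kolchin's logarithmic derivative \cite{Kol}. It is additive in $u$, since the pullback of $\eta$ under the addition map is the sum of its pullbacks from the two factors. The next lemma is a version of the classical fact that abelian functions are not Liouvillian.

\medskip
{\bf Lemma 3.} {\it Let ${\mathbb C}=K_0\subset\ldots\subset K_s$ be differential fields, each generated as a field by one element over the preceding one. If $u\in{\cal A}(K_s)$ and $\ell(u)=c\in{\mathbb C}$, then $c=0$.}

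{\it Proof.} For $s=0$ we have $\dot u=0$. We continue by induction on $s$. If $K_s$ is transcendental over $K_{s-1}$, then $u\in{\cal A}(K_{s-1})$ by (A2). If it is algebraic, take its Galois closure, of degree $d$ over $K_{s-1}$. The derivation extends to it uniquely, and so commutes with the Galois group. The sum of the $d$ Galois images of $u$ is a point of ${\cal A}(K_{s-1})$, at which $\ell$ equals $dc$. In both cases the induction hypothesis gives $c=0$. $\square$

\medskip
Let the entries of $\Omega(t)$ lie in the last field $K$ of a Liouvillian tower, and let $\bar K$ be its algebraic closure. Let $\Gamma$ be the compact Riemann surface of an irreducible factor of $p(\lambda,\mu)$. Its points over $\lambda=\infty$ correspond to some of the branches (\ref{inf}). We denote them by $\infty_j$. At each of them $1/\lambda$ is a local coordinate.

We repeat the usual computation that linearizes a Lax flow on the Jacobian \cite{Gri}, in a form that allows any singularities of the plane curve. Extend $d/dt$ to the function field $\bar K(\Gamma)$ so that it annihilates ${\mathbb C}(\Gamma)$. This derivation preserves the local ring of every point of $\Gamma(\bar K)$. Let $v\in\bar K(\Gamma)^n$ be a nonzero solution to $Lv=\mu v$. Differentiating this equality with the use of (\ref{Lax}), we see that $\dot v+Av$ solves the same equation. The eigenvalue $\mu$ is simple, so
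\begin{eqnarray}\label{g}
\dot v+Av=gv, \qquad g\in\bar K(\Gamma).
\end{eqnarray}

For a point $P\in\Gamma(\bar K)$, choose $z\in{\mathbb C}(\Gamma)$ such that $z-z(P)$ is a local coordinate. Write $v=(z-z(P))^{m_P}w$, where $w$ is regular at $P$ and $w(P)\ne0$. Only finitely many of the integers $m_P$ are nonzero. Eq. (\ref{g}) becomes
\begin{eqnarray}\label{gw}
\dot w+Aw=\left(g+\frac{m_P}{z-z(P)}\,\frac{dz(P)}{dt}\right)w .
\end{eqnarray}
If $\lambda(P)$ is finite, the left side is regular at $P$, and so is the expression in brackets. Then for a holomorphic differential $\eta$ on $\Gamma$ we have $\mbox{res}_P(g\eta)=-m_P\,\eta(\dot P)$.

At $P=\infty_j$ we take $z=1/\lambda$, so that $z(P)=0$. The vector $w(P)$ is an eigenvector of $J^2$ with the eigenvalue $J_j^2$, hence its $j$-th component is nonzero. The $j$-th component of (\ref{gw}) now shows that $g-J_j\lambda$ is regular at $\infty_j$. Therefore the residue theorem for $g\eta$ reads
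\begin{eqnarray}\label{res}
\sum_Pm_P\,\eta(\dot P)=\sum_{\infty_j\in\Gamma}\mbox{res}_{\infty_j}(J_j\lambda\,\eta).
\end{eqnarray}

The differential $\eta$ is the pullback of an invariant form on the Jacobian of $\Gamma$ under the Abel map $P\mapsto[P-P_0]$, where $P_0\in\Gamma({\mathbb C})$. So the left side of (\ref{res}) is $\ell(u)$ for the point $u=\sum m_P[P-P_0]$. This point is defined over a finite extension of $K$, which adds one more step to the tower. The right side of (\ref{res}) is a complex number, and by Lemma 3 it vanishes.

This holds for every $\eta$. By (A1), there is a meromorphic function on $\Gamma$ that equals $J_j\lambda+O(1)$ at each $\infty_j\in\Gamma$ and has no other poles. Since $p$ has no repeated factors, the ring ${\mathbb C}(\lambda)[\mu]/(p)$ is the product of the function fields of all the components $\Gamma$. So the functions found on the components are represented by a single $f\in{\mathbb C}(\lambda)[\mu]$, which has the property (F).

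\end{document}
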